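# Peer Prediction without Bad Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mechanisms that pay for unverifiable information are generally taken to have unavoidable uninformative equilibria. We show that these equilibria can be removed. We give a one-question mechanism with bounded payments that verifies nothing, assumes no honest agents and does not know the prior. Its only Bayes–Nash equilibria are truth-telling and its relabelings. If signals are numbered by prior probability, truth-telling is the only equilibrium. We then solve the open problem of Ghosh, Ligett, Roth and Schoenebeck: there is a differentially private survey that is accurate in *every* equilibrium, at the same asymptotic cost as theirs. These results require an infinite message set. With finite message sets, we show that bad equilibria can be made PLS-hard to find, detectable, or unable to trap better-reply dynamics.

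## 1. Introduction

Peer prediction [17, 19] rewards an unverifiable report by comparing it with other reports. Ghosh, Ligett, Roth and Schoenebeck [7] used it to buy private bits from privacy-sensitive agents. Their survey needs the prior and is accurate in one equilibrium. They close by asking whether the bad equilibria can be eliminated.

A standard argument suggests that they cannot (see [22, 18]). Payments depend only on messages. Take a Nash equilibrium of the payment game played without signals, and let every agent play it whatever her signal. This is an uninformative equilibrium. The best known guarantees are accordingly weaker than uniqueness.

- **Known prior.** Jurca and Faltings [11] remove bad pure equilibria. Kong, Ligett and Schoenebeck [13] make truth-telling the best-paid equilibrium for binary signals.
- **Unknown prior, one question.** Kong and Schoenebeck [14] make truth-telling the best-paid symmetric equilibrium, up to relabelings, which they show are unavoidable. Schoenebeck and Yu [21] make it the best-paid equilibrium for three heterogeneous agents.
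- **Many questions.** Kong [12] makes truth-telling optimal against all strategies that treat the questions alike, and determines how many questions this needs. Feng, Yu and Chen [6] prove convergence for certain learning rules with binary signals.

All these mechanisms retain uninformative equilibria. Uniqueness has been obtained when preferences depend on the truth, through a possible taste for honesty [16] or through private values [23].

The standard argument needs the signal-free game to have a Nash equilibrium. We construct games that have none. They acquire equilibria when the players hold correlated signals, and those equilibria reveal the signals.

**Results.**

1. **The smallest possible equilibrium set** (Theorem 1, Corollary 2). For two or more heterogeneous agents, our mechanism has only those equilibria that no mechanism can avoid. Mixed and asymmetric equilibria are included. This characterizes when signals can be recovered in every equilibrium. For compact classes of priors that fix the labels, every η-equilibrium is truthful with probability 1−O(η).
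2. **Private surveys accurate in every equilibrium** (Theorem 4). This holds for any finite data domain, any private analysis and both privacy-cost models of [7]. The surveyor needs only a regularity margin for the prior and a cost threshold.
3. **Three guarantees for finite mechanisms** (Theorem 9).

**Ingredients.** Integer games and objections by side bet come from implementation theory [15, 8]. That theory gives abstract conditions for full implementation, but I know of no earlier derivation of the results above from it. Asking agents to announce the prior is folklore. Reporting a signal with a forecast is due to Prelec [19], and penalizing inconsistent forecasts to [20, 14]. Integer games are criticized because best responses may fail to exist [9]. Proposition 3 and Section 4 address that objection.

As in [7], agents are risk neutral, share a common prior and randomize independently.

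## 2. The general mechanism

There are n≥2 agents. Agent i has a signal in a finite set $S_i$ with $|S_i|\ge2$. For a prior P on $S=\prod_iS_i$, write $P(\cdot|s_i)$ for the law of $s_{-i}$ given $s_i$.

Call P *admissible* if it has full support and distinct signals of an agent give distinct posteriors. The second condition is the usual stochastic relevance. The designer knows only a class $\mathcal P$ of admissible priors.

A *relabeling* is a tuple $f=(f_i)$ of permutations of the sets $S_i$, and fP is the law of f(s). The class *fixes labels* if $P\in\mathcal P$ and $fP\in\mathcal P$ imply f=id. One example is the class of all admissible priors under which each agent's signals are numbered in strictly decreasing order of probability.

**The mechanism.** Agent i announces a prior $Q_i\in\mathcal P$, a label $a_i\in S_i$, a forecast $q_i\in\Delta(S_{-i})$ and a token $z_i\in\mathbb N$. With Euclidean norms, put

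$$d_i=\|q_i-Q_i(\cdot|a_i)\|^2,\qquad W=\mathbf 1[Q_1,\dots,Q_n\text{ are not all equal}]+\sum_id_i .$$

Let $\ell_i=0$ if $z_i$ exceeds every other token, and $\ell_i=1$ otherwise. Writing $e(a_{-i})$ for the point mass at $a_{-i}$, pay

$$u_i=-\|q_i-e(a_{-i})\|^2-(1+\ell_i)W. \tag{1}$$

Adding 4n+4 makes all payments nonnegative. *Truth-telling* means $(Q_i,a_i,q_i)=(P,s_i,P(\cdot|s_i))$. Tokens have no effect when W=0, so we describe equilibria without them.

To allow for side information, let an *information structure* consist of finite type sets $T_i$ and a common prior under which each type has positive probability. A *simulation* assigns a pair $(Q_i,a_i)\in\mathcal P\times S_i$ to each type $t_i$, so that

- $Q_1=\dots=Q_n$ almost surely, and
- the law of $a_{-i}$ given $t_i$ is $Q_i(\cdot|a_i)$.

In an *η-equilibrium*, no agent can raise her ex ante expected payment by more than η.

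**Theorem 1.**

(a) On every information structure, the equilibria of (1) are exactly the simulations, with $q_i=Q_i(\cdot|a_i)$. No mechanism avoids these: if a mechanism has an equilibrium $\sigma^Q$ under each $Q\in\mathcal P$, then every simulation gives an equilibrium $t_i\mapsto\sigma_i^{Q_i}(a_i)$ of it.

(b) Suppose the types are signals drawn from $P\in\mathcal P$. The equilibria of (1) are exactly the profiles $(Q_i,a_i)=(fP,f_i(s_i))$, where f is a relabeling with $fP\in\mathcal P$. **If $\mathcal P$ fixes labels, truth-telling is the unique equilibrium.**

(c) If $\mathcal P$ is compact and fixes labels, there is a constant C such that $\Pr[a\ne s]\le C\eta$ in every η-equilibrium under every $P\in\mathcal P$.

*Proof.* Fix an η-equilibrium, and let $\rho_i$ be the law of $a_{-i}$ given $t_i$. We first show that

$$\mathbb E W\le2\eta,\qquad \mathbb E\|\rho_i-Q_i(\cdot|a_i)\|^2\le20\eta. \tag{2}$$

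Let agent i replace her token by N. By dominated convergence, her gain tends to $\mathbb E[\ell_iW]$ as N→∞. Hence $\mathbb E[\ell_iW]\le\eta$. Since $\ell_1+\ell_2\ge1$, the first bound follows.

Now let her also replace $q_i$ by the midpoint b of $\rho_i$ and $Q_i(\cdot|a_i)$. Given her type and message, the expectation of $\|q_i-e(a_{-i})\|^2$ is $\|q_i-\rho_i\|^2$ plus a term she does not control. Her limiting gain is therefore at least

$$\mathbb E\big[\|q_i-\rho_i\|^2+d_i-\|b-\rho_i\|^2-\|b-Q_i(\cdot|a_i)\|^2\big]=2\,\mathbb E\|q_i-b\|^2 .$$

So $\mathbb E\|q_i-b\|^2\le\eta/2$. Since $\|\rho_i-Q_i(\cdot|a_i)\|^2\le8(\|q_i-b\|^2+d_i)$, the second bound follows.

(a) Take η=0. Given the types, the $Q_i$ are independent and almost surely equal. Each $Q_i$ is therefore a function of $t_i$. By (2), $q_i=Q_i(\cdot|a_i)=\rho_i$. Admissibility then makes $a_i$ a function of $t_i$, and we have a simulation. Conversely, in a simulation each type maximizes the expectations of both terms of (1).

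For the last claim, type $t_i$ faces the same distribution of messages as signal $a_i$ faces in $\sigma^{Q_i}$. She therefore has the same best responses.

(b) A full-support prior is determined by its posteriors. Indeed, if P′ and Q have the same posteriors, then P′(a)/Q(a) is a function of $a_1$ alone and also of $a_2$ alone. It is therefore constant.

In a simulation, full support of P forces all types to announce the same Q. Write $a_i=f_i(s_i)$. Since Q has full support, each $f_i$ is onto, and hence a permutation. Then fP and Q have the same posteriors, so Q=fP. Conversely, each such relabeling is a simulation.

(c) By compactness, there is γ>0 such that:

- all priors in $\mathcal P$ give every signal profile probability at least γ;
- distinct posteriors of an agent under one prior are at least γ apart;
- for $P,Q\in\mathcal P$ and f≠id, some posterior of fP is at least γ from the corresponding posterior of Q.

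Implied constants below depend only on $\mathcal P$. We may assume that η is small.

By (2), any two types of different agents announce the same prior with probability 1−O(η). Fix one type of agent 1 and one of agent 2. Averaging over the first type's announcement gives a Q that the second announces with probability 1−O(η). The same then holds for all types of agents other than 2, and hence for all types.

Let $f_i(s_i)$ be a label a minimizing $\|\rho_i-Q(\cdot|a)\|$. By (2), this minimum is $O(\sqrt\eta)$. Every other label is at distance at least γ/2, so (2) also gives $\Pr[a_i\ne f_i(s_i)]=O(\eta)$.

Thus the law of $f_{-i}(s_{-i})$ given $s_i$ is within $O(\sqrt\eta)$ of $Q(\cdot|f_i(s_i))$. For small η, the first property of γ makes every $f_j$ onto. The third then forces f=id. ∎

By (a), a public signal independent of s creates no bad equilibrium: condition on it and apply (b). On the other hand, no mechanism can resist a dealer who privately hands out a fake sample from the prior.

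**Corollary 2.** Let $\mathcal P$ be any class of full-support priors. The following are equivalent.

1. Some mechanism has an equilibrium under each $P\in\mathcal P$ and recovers s almost surely in every such equilibrium.
2. Every prior in $\mathcal P$ is admissible, and $\mathcal P$ fixes labels.

*Proof.* Theorem 1 shows that 2 implies 1. Assume 1, and choose equilibria $\sigma^P$.

If P and fP both lie in $\mathcal P$, then $s_i\mapsto\sigma_i^{fP}(f_i(s_i))$ is an equilibrium under P. Its messages decode to f(s), so f=id.

Suppose two signals of agent i have the same posterior. Let both play the average of their two strategies, weighted by their probabilities. Both still best respond, and the joint law of i's message and $s_{-i}$ is unchanged. This is an equilibrium in which the two signals cannot be distinguished, a contradiction. ∎

If payments may be unbounded below, the integer game can be replaced by two quadratic scoring rules.

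**Proposition 3.** Replace the indicator in W by $\sum_i\|Q_i-Q_1\|^2$, delete $\ell_i$ from (1), and let tokens be real. Charge agent 1 an extra $(z_1-z_2-W)^2$ and agent 2 an extra $(z_2-z_1)^2$. Among profiles with finite expected payments, the equilibrium reports are exactly the simulations. If $\mathcal P$ is compact, best responses to all such profiles exist.

*Proof.* Given the types, $z_1$ and $z_2$ are independent. Finite expected payments therefore give them finite second moments. For compact $\mathcal P$, best responses exist by continuity and because the charges grow quadratically.

In equilibrium, $z_1$ is agent 1's conditional expectation of $z_2+W$, and $z_2$ is agent 2's conditional expectation of $z_1$. Taking expectations gives $\mathbb EW=0$. Then $\mathbb Ez_1^2=\mathbb Ez_1z_2=\mathbb Ez_2^2$, so $z_1=z_2$ almost surely.

Put $x=\|q_i-\rho_i\|^2$. Moving $q_i$ a fraction t toward $\rho_i$ gains $(2t-t^2)x$ and costs at most $t^2x+t^4x^2$. Hence x=0, and we have a simulation as before. Conversely, a simulation with zero tokens maximizes every term. ∎

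## 3. A private survey that is accurate in every equilibrium

Mechanism (1) is unsuitable for private data. Its payments disclose individual messages. Moreover, one agent with a very high privacy cost could trigger the token contest for everyone. We now give a mechanism that tolerates noise and a constant fraction of arbitrary agents. It does not ask anyone to announce a prior.

### Model and statement

Agent i has a signal $s_i\in[m]$ and a cost coefficient $c_i\ge0$. Signals are exchangeable. Given the signals, costs are independent and the law of $c_i$ depends only on $s_i$. For m=2 this is the model of [7].

Let $P_s$ be the law of another agent's signal given one's own signal s. The prior is *γ-regular* if

- **(R1)** $P_s(s')\ge\gamma$ for all s, s′;
- **(R2)** $\|P_s-P_{s'}\|_\infty\ge\gamma$ for s≠s′;
- **(R3)** $P_{s'}(s)\ge P_s(s')+\gamma$ for s<s′.

By Bayes' rule, (R3) says, with a margin, that signals are numbered from most to least likely. For bits, the surveyor must know which answer is a priori rarer. Some such convention is needed to exclude relabelings. By (R1), each signal has probability at least γ, and m≤1/γ.

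A mechanism is *ε-jointly differentially private* if, for each i, the outcome together with the other agents' payments is ε-differentially private in i's message.

Utility is payment minus privacy cost. Expected privacy costs are measurable in types and messages. We use only two properties of them in an ε-jointly private mechanism. Fix the types and the others' messages.

- **(P1)** Changing i's message changes her expected privacy cost by at most $c_i\varphi(\varepsilon)$.
- **(P2)** That cost is unchanged if the joint law of the outcome and the others' payments is unchanged.

The two cost models of [7] satisfy these with φ(ε)=ε and φ(ε)=4ε². The second model is due to Chen et al. [4].

Fix τ>0, and call an agent *low-cost* if $c_i\le\tau$.

**Theorem 4.** For each γ>0 there are $\alpha_0,K>0$ with the following property. Suppose $K/n\le\varepsilon\le1$ and $\Pr[c_i>\tau]\le\alpha\le\alpha_0$. Let $\mathcal A$ be any (ε/3)-differentially private algorithm on $[m]^n$. There is an ε-jointly private mechanism that runs $\mathcal A$ on the reported signals and satisfies the following under every γ-regular prior.

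(a) A Bayes–Nash equilibrium exists.

(b) In **every** equilibrium, almost surely, every low-cost agent participates, reports her true signal and is paid at least τφ(ε).

(c) The expected total payment is at most $Kn\tau\varphi(\varepsilon)$.

The proof of (b) allows high-cost agents to use arbitrary strategies and low-cost agents to optimize only approximately.

**The problem of [7].** As in [7], choose τ so that also, with probability 1−β/2, at most αn agents are high-cost. Take α small, n large and $\varepsilon=3\ln(2/\beta)/(\alpha n)$. Let $\mathcal A$ output the mean bit plus Laplace noise of scale 3/(εn). Then every equilibrium has error at most 2α with probability at least 1−β. In the two cost models, the total expected payments are

$$O_\gamma\!\left(\frac{\tau\ln(2/\beta)}{\alpha}\right)\qquad\text{and}\qquad O_\gamma\!\left(\frac{\tau\ln^2(2/\beta)}{\alpha^2n}\right).$$

These are the rates that [7] achieves for one equilibrium with a known prior. Our constants are large and have not been optimized.

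### Construction

Set $\kappa=\gamma^2/200$, $\xi=\gamma/20$ and $\theta=\gamma^4\xi/8$. Let δ>0 be sufficiently small in terms of γ. Throughout, O(δ) hides only absolute constants.

Let G be a finite Euclidean δ-net of Δ([m]). A *report* is a pair $(a,q)\in R=[m]\times G$, consisting of a label and a forecast. Put $\alpha_0=\gamma\delta$ and $L=\tau\varphi(\varepsilon)/\delta$. Let K be the maximum of $12|R|/\delta$ over m≤1/γ. Then 1/n≤δ, and given the signals each agent is high-cost with probability at most δ.

Reports (a,q) and (a′,q′) with a≤a′ are *compatible* if

- **(C1)** all entries of q and q′ are at least γ/2;
- **(C2)** a=a′ exactly when $\|q-q'\|_\infty\le\gamma/2$;
- **(C3)** $q'(a)\ge q(a')$ whenever a<a′.

Let w be 0 on compatible pairs and 1 otherwise. Extend it bilinearly to distributions on R.

A report (a,q) is *good for s* if a=s and $\|q-P_s\|_\infty\le\gamma/5$. Conditions (R1)–(R3) immediately give two facts.

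- **(G1)** Any two good reports are compatible.
- **(G2)** If $\|q-P_s\|_\infty\le\gamma/5$ and a≠s, then (a,q) is incompatible with every report good for a.

An agent either abstains or sends a report $r_i=(a_i,q_i)$. A participant may also *object* by attaching a token from $Z=\mathbb N$. Abstainers are assigned a fixed default report and are paid nothing. The mechanism proceeds as follows.

1. Publish $\mathcal A(a_1,\dots,a_n)$.
2. Let ν be the empirical distribution of the reports. Add independent Laplace noise of scale 6/(εn) to each coordinate. Let $\hat\nu$ be a nearest distribution in $\ell_1$.
3. Choose J uniformly from {1,…,n−1}. Agent i's *rival* is i+J mod n. Let $X_i$ indicate that both object and i's token is higher. Obtain $\tilde X_i$ by flipping $X_i$ independently with probability $p=1/(1+e^{\varepsilon/3})$. Put $\hat X_i=(\tilde X_i-p)/(1-2p)$, an unbiased estimate of $X_i$.
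4. Let $\hat v$ be the label marginal of $\hat\nu$. Pay participant i

$$L\Big[3+2\langle q_i,\hat v\rangle-\|q_i\|_2^2-\kappa\,w(r_i,\hat\nu)+\mathbf 1[i\text{ objects}]\big(w(\hat\nu,\hat\nu)-2\theta+\theta\hat X_i\big)\Big].$$

An objection is a voluntary bet that the reports are inconsistent. Only objectors can receive negative payments. All other participants receive between L and 4L. Every expected payment is at most 5L, which proves (c).

**Privacy.** Fix J. Agent i affects the outcome and the others' payments only through $\mathcal A$, $\hat\nu$ and $\hat X_{i-J}$. Each is (ε/3)-differentially private; for $\hat\nu$, this is because ν has $\ell_1$-sensitivity 2/n. Composition gives ε-joint privacy.

### Incentives

The following lemmas hold for any token set Z ranked by a numerical value.

Fix a strategy profile. Let $y_{j,s}$ be the law of j's report given $s_j=s$, and define

$$y_s=\frac1n\sum_jy_{j,s},\qquad Y_s=\sum_{s'}P_s(s')\,y_{s'} .$$

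Let $F_s$ be the label marginal of $Y_s$. Put $h_{i,s}=\mathbb E[w(\nu,\nu)\mid s_i=s]$. Let $g_{i,s}(z)$ be the probability, given $s_i=s$, that i's rival objects with a token lower than z.

**Lemma 5.** Suppose agent i has signal s and reports (a,q), possibly with token z. Up to a term independent of her message, her expected payment divided by L is

$$-\|q-F_s\|_2^2-\kappa\,w((a,q),Y_s)+\mathbf 1[\text{objects}]\big(h_{i,s}-2\theta+\theta g_{i,s}(z)\big)+O(\delta). \tag{3}$$

If she is low-cost, the same formula gives her expected utility divided by L.

*Proof.* Given the messages, $\mathbb E\|\hat\nu-\nu\|_1\le12|R|/(\varepsilon n)\le\delta$. Each term of the payment divided by L is 2-Lipschitz in $\hat\nu$. Her own report changes ν by at most 2/n, and the conditional mean of ν is within 2/n of $Y_s$. The identity $2\langle q,F_s\rangle-\|q\|_2^2=\|F_s\|_2^2-\|q-F_s\|_2^2$ now gives (3). By (P1), a low-cost agent's privacy cost varies by at most δL. ∎

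An *elementary deviation* is one of the following: starting to participate, changing one's report, dropping an objection, or starting to object with a fixed default token. A low-cost agent's message is *settled* if no elementary deviation gains more than $\sqrt\delta L$. A profile is *settled* if low-cost agents almost surely send settled messages. Every equilibrium is settled.

Abstention is not settled, because participating pays at least L. Comparing a settled forecast q with the grid point nearest $F_s$ in (3) gives $\|q-F_s\|_2^2\le\kappa+\sqrt\delta+O(\delta)\le2\kappa$. Hence every settled message satisfies

$$\|q-F_s\|_\infty\le\gamma/10. \tag{4}$$

**Lemma 6.**

(i) Suppose each $y_s$ gives mass at least 1−2ξ to reports good for s. Then every settled message contains a report good for its sender's signal.

(ii) Suppose all low-cost agents send good reports. Then objecting lowers any agent's expected payment by at least (θ−O(δ))L.

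*Proof.* (i) We have $\|F_s-P_s\|_\infty\le2\xi=\gamma/10$. By (4), a settled forecast q is within γ/5 of $P_s$. By (G1), $w((s,q),Y_s)\le2\xi$. By (G2) and (R1), $w((a,q),Y_s)\ge\gamma(1-2\xi)$ for a≠s. Correcting a false label therefore gains at least $(\kappa\gamma/2-O(\delta))L>\sqrt\delta L$.

(ii) By (G1), w(ν,ν) is at most twice the fraction of high-cost agents. Thus $h_{i,s}\le2\delta$, and (3) applies. ∎

**Lemma 7.** Every settled profile satisfies one of the following.

- **(A)** All low-cost agents send reports good for their signals and do not object.
- **(B)** There are signals u, u′ with $w(y_u,y_{u'})>\xi$. If Z is nonempty, all low-cost agents with signal u object.

*Proof.* First suppose that $w(y_s,y_{s'})\le\xi$ for all s, s′. We prove (A).

*Each signal has a dominant label.* Fix s. Let $x_a$ be the $y_s$-mass of reports that have label a and satisfy (4). Then $X=\sum_ax_a\ge1-\delta$. Two such reports with different labels violate (C2). Therefore

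$$\xi\ge X^2-\sum_ax_a^2\ge X\big(X-\max_ax_a\big).$$

So some label f(s) has $x_{f(s)}\ge X-\xi/X\ge1-2\xi$.

Call the reports counted by $x_{f(s)}$ *typical for s*. For every label a we have $|F_s(a)-P_s(f^{-1}(a))|\le2\xi$. Hence a forecast q typical for s satisfies

$$|q(a)-P_s(f^{-1}(a))|\le\gamma/5. \tag{5}$$

Since $(1-2\xi)^2>\xi$, any two signals, equal or not, have a compatible pair of typical reports.

*The dominant label is the true signal.* If f missed a label, (5) would contradict (C1). So f is a permutation. If f≠id, choose s<s′ with f(s)>f(s′). Take compatible typical reports (f(s),q) and (f(s′),q′). By (5), (C3) and (R3),

$$P_s(s')+\gamma/5\ \ge\ q(f(s'))\ \ge\ q'(f(s))\ \ge\ P_{s'}(s)-\gamma/5\ \ge\ P_s(s')+4\gamma/5 .$$

This is impossible, so f=id. By (5), typical reports are good. The two parts of Lemma 6, with (P1), now give (A).

Now suppose that $w(y_u,y_{u'})>\xi$. Let Θ be the empirical distribution of the signals. Then

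$$\mathbb E[\Theta_u^2\Theta_{u'}]\ge\mathbb E[(\Theta_u\Theta_{u'})^2]\ge(\mathbb E[\Theta_u\Theta_{u'}])^2\ge(1-1/n)^2\gamma^4 .$$

Three indices drawn with replacement collide with probability at most 3/n. By exchangeability, three distinct agents therefore have signals (u,u,u′) with probability at least γ⁴/2. Summing over pairs of distinct agents other than i gives

$$h_{i,u}\ge\tfrac12\gamma^4\big(w(y_u,y_{u'})-3/n\big)\ge4\theta-O(\delta).$$

By (3), starting to object gains at least $(2\theta-O(\delta))L>\sqrt\delta L$. This proves (B). ∎

**Lemma 8.** Suppose all low-cost agents with signal u object. Suppose also that a uniformly random agent objects with a token at least as high as $z^*$ with probability at most γ²/8. Then, with probability at least γ²/8, a uniformly random agent is low-cost and gains more than $\sqrt\delta L$ by switching her token to $z^*$.

*Proof.* Let i be uniform and let j be her rival. Let E be the event that both are low-cost, have signal u and hold tokens lower than $z^*$. Then

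$$\Pr[E]\ge\gamma^2-2\alpha-\gamma^2/4\ge\gamma^2/2 .$$

The pair (i,j) is a uniform ordered pair of distinct agents, and E is symmetric. So with probability at least γ²/4, E holds and i's token is not higher than j's. On that event, raising her token to $z^*$ changes $X_i$ from 0 to 1.

Let $D=g_{i,u}(z^*)-g_{i,u}(z_i)$ if i is low-cost, has signal u and holds a token lower than $z^*$. Otherwise let D=0. Raising a token never lowers $X_i$, so $0\le D\le1$ and $\mathbb ED\ge\gamma^2/4$. Hence $\Pr[D\ge\gamma^2/8]\ge\gamma^2/8$. On this event, (3) gives a gain of at least $(\theta\gamma^2/8-O(\delta))L>\sqrt\delta L$. ∎

**Proof of Theorem 4(b).** When $Z=\mathbb N$, every sufficiently large $z^*$ satisfies the tail condition of Lemma 8. Case (B) therefore cannot hold in equilibrium, and case (A) does. ∎

**Proof of Theorem 4(a).** We use the theorem of Milgrom and Weber [24]. It gives an equilibrium for any Bayesian game with Polish type spaces, finite action sets and bounded measurable payoffs, provided the type distribution is absolutely continuous with respect to the product of its marginals.

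Forbid objections, and use a large fine to restrict low-cost agents to reports good for their signals. Subtract the privacy cost of abstaining from each utility and divide by $1+c_i$. This preserves best responses and, by (P1), makes payoffs bounded. Absolute continuity holds because signals are finite and each cost depends only on its owner's signal. So the restricted game has an equilibrium.

We check that it is an equilibrium of the full game. Since nobody else objects, an agent's objection affects neither the outcome nor the others' payments. By (P2) and Lemma 6(ii), objecting is strictly worse for every type, however large her cost.

Each type therefore has a best response among the finitely many messages without an objection. For a low-cost type, that response is settled, and so is good by Lemma 6(i). Thus every type has an unrestricted best response that was already available in the restricted game. ∎

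## 4. Finite message sets

If privacy costs vanish, Nash's theorem gives every finite mechanism an uninformative equilibrium. An infinite message set is therefore necessary for the uniqueness results above. Three useful forms of the conclusion survive.

For the first, a *local-search instance* consists of circuits $V:\{0,1\}^k\to\mathbb N$ and $\mathrm{next}:\{0,1\}^k\to\{0,1\}^k$. A solution is a z with V(next(z))≤V(z). Finding one is the canonical PLS-complete problem [10]. Instances that are hard on average exist under cryptographic assumptions, and relative to a random oracle [2]. Using hardness to obstruct manipulation goes back to [1].

**Theorem 9.** In (a) and (b), assume the setting of Theorem 4. Both variants keep its privacy guarantee, its payment bound and its truthful equilibrium.

**(a) Bad equilibria can be made hard to find.** Let $Z=\{0,1\}^k$, ranked by V. Consider any settled profile in which low-cost agents are not almost surely truthful. Independently sample T messages, each from a uniformly random agent with a random type. Let z be the highest token seen. With probability at least $1-e^{-\gamma^2T/8}$, one of the following holds:

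- z solves the local-search instance;
- switching to next(z) gains more than $\sqrt\delta L$ for an expected γ²/8 fraction of the agents or more.

Thus sampling from a non-truthful equilibrium is PLS-hard under randomized reductions. This remains so if the profile need only resist efficiently computable deviations.

**(b) Bad equilibria can be detected.** Allow no objections, and raise an alarm when $w(\hat\nu,\hat\nu)>\gamma^2\xi/2$. Every equilibrium satisfies one of the following:

- all low-cost agents are truthful, and the alarm has probability $O_\gamma(\alpha+1/(\varepsilon n))$;
- the probability that there is no alarm and every signal is held by at least γn agents is $O_\gamma(1/(\varepsilon n))$.

**(c) Better replies can be made to reach the truth.** In the setting of Section 2, let $\mathcal P$ be finite and fix labels. Put $N=\sum_i|S_i|$. There is a finite mechanism in which truth-telling is the only pure equilibrium. From every pure profile, some sequence of at most N+1 strictly profitable switches, each by one type, leads to truth-telling. Hence a process that repeatedly makes a uniformly random profitable switch reaches truth-telling almost surely and stays there.

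Part (c) is in the spirit of Cabrales and Serrano [3]. We claim no polynomial convergence rate.

*Proof.* The proofs of privacy, cost and existence did not depend on Z.

(a) Case (B) of Lemma 7 holds, so a random agent objects with probability at least γ−α≥γ²/8. Let v be the largest integer such that she objects with a token of value at least v with probability at least γ²/8.

With probability at least $1-(1-\gamma^2/8)^T$, the highest sampled token has V(z)≥v. If z is not a solution, then V(next(z))>v. Lemma 8 then applies with $z^*=\mathrm{next}(z)$.

(b) In case (A), $\mathbb E\,w(\hat\nu,\hat\nu)\le2\alpha+24|R|/(\varepsilon n)$. Markov's inequality gives the first alternative.

In case (B), put $\nu^*=\sum_s\Theta_sy_s$. If every $\Theta_s\ge\gamma$, then $w(\nu^*,\nu^*)>\gamma^2\xi$. Absence of an alarm then requires $\|\hat\nu-\nu^*\|_1\ge\gamma^2\xi/4$. For each report r,

$$n(\nu-\nu^*)(r)=\sum_j\big(\mathbf 1[r_j=r]-y_{j,s_j}(r)\big)+\sum_s\sum_jb_{j,s}\mathbf 1[s_j=s],$$

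where $b_{j,s}=y_{j,s}(r)-y_s(r)$. Given the signals, the terms of the first sum are independent and centered. Its second moment is therefore at most n. Since $\sum_jb_{j,s}=0$, exchangeability gives

$$\mathbb E\Big(\sum_jb_{j,s}\mathbf 1[s_j=s]\Big)^2=\big(\Pr[s_1=s]-\Pr[s_1=s_2=s]\big)\sum_jb_{j,s}^2\le n .$$

Thus $\mathbb E\|\nu-\nu^*\|_1^2=O_\gamma(1/n)$. Apply Markov's inequality to this quantity and to $\|\hat\nu-\nu\|_1$.

(c) By a theorem of Erdős [5], there is a finite tournament in which any N vertices are all beaten by a single vertex. Use its vertices as tokens. Set $\ell_i=0$ if i's token beats all the others, and $\ell_i=1$ otherwise. Against a pure profile, every type can choose a *top* token, meaning one that beats all tokens in use.

Restrict i's forecasts to the laws of $f_{-i}(s_{-i})$ given $s_i$, as P ranges over $\mathcal P$, $s_i$ over $S_i$, and the $f_j$ over all maps $S_j\to S_j$. This set is finite. Choose λ∈(0,1) below the least squared distance between two distinct forecasts of an agent. Choose Λ so that ΛP(s)>3 for all P and s. Pay

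$$-\|q_i-e(a_{-i})\|^2-(\lambda+\Lambda\ell_i)\,\mathbf 1[W>0].$$

Any message with a top token pays more than −3. A type that has W>0 and $\ell_i=1$ at some signal profile expects less than −3.

Start from a non-truthful pure profile. We first find a profitable switch after which some type of some agent i has a top token and $d_i>0$.

- If W>0 at some signal profile, then agent 1 or agent 2 has $\ell_i=1$ there. That type gains by switching to any such message.
- If W=0 everywhere, the proof of Theorem 1(b) shows that some type has $q_i\ne\rho_i$. Switching to $\rho_i$ with a top token improves her score by more than λ and costs λ. Afterwards $d_i>0$.

Every type of every other agent now loses the contest, with W>0, whenever she meets this type. One at a time, each gains by switching to truth-telling with a top token.

Against truthful opponents, any non-truthful report either has a worse forecast or makes W>0. So each non-truthful type of agent i then gains by switching to the truth. This takes at most N+1 switches in total. At truth-telling there is no profitable switch. The convergence claim follows because the state space is finite. ∎
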